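\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
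\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title{Uniform open image theorems for abelian varieties under the Bombieri--Lang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre's uniformity question asks for an open image theorem whose constants are independent of the elliptic curve. Assuming the weak Bombieri--Lang conjecture, we prove theorems of this kind in every dimension. For abelian varieties with multiplication by a CM field and a coprimality condition on the signature, the adelic Galois image contains a congruence subgroup of the special unitary group whose level is bounded in terms of the dimension and the degree of the number field alone. For abelian varieties with endomorphism ring $\Z$, we obtain a bound that depends in addition on the norm of one prime of toric rank one.
\end{abstract}

\maketitle

\section{Introduction}

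Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree $d$. The absolute Galois group $G_K$ acts on the Tate module $T(A)=\prod_\ell T_\ell(A)$ through a representation
\[
\rho_{A,K}: G_K \longrightarrow \Aut(T(A)) \simeq \GL_{2g}(\hat{\Z}).
\]
For an elliptic curve without complex multiplication, Serre \cite{serre72} proved that the image is open, and asked whether the primes at which it is not full can be bounded independently of the curve. Jones \cite{jones} bounded the conductor (or level) of the image in terms of its index and the ramified primes, so that a positive answer bounds the conductor in terms of ramification alone. We study the same problem in arbitrary dimension, under the following hypothesis.

\begin{Conjecture}[weak Bombieri--Lang]\label{BL}
On a positive-dimensional variety of general type over a number field, the rational points are not Zariski dense.
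\end{Conjecture}

Suppose that $F:=\End(A_{\ol K})\otimes\Q$ is either $\Q$ or a CM field, and put $n:=2g/[F:\Q]$. Let $S_\ell\subseteq\Aut(T_\ell(A))$ be the group of automorphisms that commute with $F$, have determinant $1$ over $F\otimes\Q_\ell$, and preserve the Weil pairing of a polarization. This is a symplectic group if $F=\Q$ and a special unitary group otherwise.

\begin{Definition}
The \textbf{special conductor} of $A/K$ is
\[
s_{A,K}:=\min\Bigl\{m\geq 1 : \text{ every } \gamma\in\prod_\ell S_\ell \text{ with } \gamma\equiv 1 \bmod m \text{ lies in } \rho_{A,K}(G_K)\Bigr\}.
\]
\end{Definition}

\begin{Definition}\label{ribettype}
For an embedding $\sigma:F\to\ol K$, let $a_\sigma$ be the multiplicity of $\sigma$ in $\Lie(A_{\ol K})$. We say that $A$ is of \textbf{Ribet type} if $F$ is a CM field, $n\geq3$, $0<a_\sigma<n$ for every $\sigma$, and $\gcd(a_\sigma,n)=1$ for at least one $\sigma$.
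\end{Definition}

\begin{Theorem}\label{main}
Assume Conjecture \ref{BL}. Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree $d$.
\begin{enumerate}
\item[(U)] If $A$ is of Ribet type, then $s_{A,K}\ll_{g,d}1$.
\item[(S)] If $\End(A_{\ol K})=\Z$ and $A$ has semistable reduction of toric rank one at a prime of norm at most $Q$, then $s_{A,K}\ll_{g,d,Q}1$.
\end{enumerate}
\end{Theorem}

In particular, in case (U) the $\ell$-adic image contains all of $S_\ell$ once $\ell$ exceeds a constant depending only on $g$ and $d$. Nothing is assumed about the height or the reduction of $A$, the degree of its polarization, or the discriminants of $K$ and $F$.

\begin{remark}
Theorem \ref{main} is conditional, and its constants are ineffective. According to \cite[\S1.4]{turcas}, Alp\"oge announced a proof of Conjecture \ref{BL} in December 2026, together with a solution of Serre's question for elliptic curves. We have not seen those proofs, and we treat the conjecture as a hypothesis.
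\end{remark}

\begin{remark}
For $F$ imaginary quadratic, Definition \ref{ribettype} asks that $g\geq 3$ and that the two entries of the signature be coprime. This is the class whose Hodge groups were computed by Ribet \cite{ribet83}. The condition is automatic when $g$ is an odd prime. Some restriction on $A$ is needed in a statement like Theorem \ref{main}: Mumford's fourfolds \cite{mumford} have $F=\Q$, but their Galois images contain no open subgroup of $S_\ell$.
\end{remark}

For a single abelian variety, open image theorems are due to Serre \cite{serreIV}, Pink \cite{pink}, Hall \cite{hall}, Hui and Larsen \cite{huilarsen}, and Cadoret and Moonen \cite{cadoretmoonen}, among others. The condition in (S) is Hall's. Zywina's effective theorem \cite{zywina} depends on the Faltings height as well as on an auxiliary prime. Cadoret and Tamagawa \cite{cadorettamagawa} obtain uniform bounds for a fixed prime $\ell$ in one-parameter families. The closest result to ours is that of Turcas \cite{turcas}, who deduces Serre's uniformity for elliptic curves from Conjecture \ref{BL}.

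We record two consequences. The first gives uniformity for complete families of curves of arbitrarily large genus.

\begin{cor}
Assume Conjecture \ref{BL}. Let $p$ be an odd prime, let $r\geq2$, and let $f\in K[x]$ be separable of degree $rp-1$ or $rp$. Let $J$ be the Jacobian of $y^p=f(x)$. If $\End(J_{\ol K})=\Z[\zeta_p]$, then $s_{J,K}\ll_{p,r,d}1$.
\end{cor}

By \cite{zarhin04}, the hypothesis on endomorphisms holds whenever the Galois group of $f$ is the full symmetric or alternating group.

\begin{proof}
Here $n=rp-2$, and the multiplicities are $ri-1$ for $1\leq i\leq p-1$. The multiplicity $a$ with $i=(p-1)/2$ satisfies $n=2a+r$ and $a\equiv-1\bmod r$. Thus $J$ is of Ribet type.
\end{proof}

For principally polarized $A$, let $m_{A,K}$ be the conductor in the sense of Jones \cite{jones} and Mayle \cite{mayle}: the least $m$ such that $\rho_{A,K}(G_K)$ contains the kernel of $\GSp_{2g}(\hat\Z)\to\GSp_{2g}(\Z/m\Z)$. Let $\Delta_K$ be the discriminant of $K$, and let $N_A$ be the norm of the product of the bad primes of $A$.

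\begin{cor}
Assume Conjecture \ref{BL}, and let $A$ be principally polarized and as in \textup{(S)}. Then
\[
[\GSp_{2g}(\hat\Z):\rho_{A,K}(G_K)]\ll_{g,d,Q}1 \qquad\text{and}\qquad m_{A,K}\ll_{g,d,Q}\rad(|\Delta_K|N_A).
\]
\end{cor}

\begin{proof}
Put $s=s_{A,K}$. The multipliers of the image form a subgroup of index at most $d$ in $\hat\Z^\times$, so the index of the image is at most $d\cdot\#\Sp_{2g}(\Z/s\Z)$. Let $f$ be the conductor of the abelian field $\Q^{\mathrm{ab}}\cap K(A[s])$. The image contains every $\gamma\equiv1\bmod s$ whose multiplier is $1$ modulo $f$, so $m_{A,K}\leq sf$. That field has bounded degree and is unramified outside $s\Delta_KN_A$. Hence $f\ll\rad(s|\Delta_K|N_A)$.
\end{proof}

Theorem \ref{main} follows at once from two propositions. The first is a uniform form of Faltings' theorem on endomorphisms. When all endomorphisms of $A$ are defined over $K$, write $R_\ell\subseteq\End(T_\ell(A))$ for the $\Z_\ell$-span of the image of $G_K$, and $C_\ell\subseteq\End(T_\ell(A))$ for the commutant of $F$.

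\begin{proposition}\label{tate}
Assume Conjecture \ref{BL}. For all $g$ and $d$ there is a positive integer $t=t(g,d)$ with the following property. Let $A/K$ have dimension $g$, with $[K:\Q]\leq d$, with all endomorphisms defined over $K$, and with $F$ equal to $\Q$ or a CM field. Then
\begin{equation}\label{T}
|\disc F|\leq t,\qquad t\,\cO_F\subseteq\End(A),\qquad t\,C_\ell\subseteq R_\ell\quad\text{for every prime }\ell.
\end{equation}
\end{proposition}

\begin{proposition}\label{image}
If integers $t(g,d)$ as in Proposition \ref{tate} exist for all $g$ and $d$, then assertions \textup{(U)} and \textup{(S)} hold.
\end{proposition}

The proof of Proposition \ref{tate} starts from Turcas's idea of counting isogenous principally polarized varieties on a fixed Siegel modular variety. Conjecture \ref{BL} enters only through Lemma \ref{coleman}, which is a case of Coleman's conjecture on endomorphism rings (see \cite{remond}). Theorem \ref{main} therefore also holds under Coleman's conjecture.

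Proposition \ref{image} is unconditional and is the main step. For elliptic curves, a small image modulo $\ell$ becomes absolutely reducible over an extension of bounded degree. In higher dimension there are proper irreducible subgroups of Lie type, which \eqref{T} does not detect. The classical way to exclude them uses Frobenius elements together with tame inertia at primes $\ell$ of good reduction that are unramified in $K$ \cite{serreIV,wintenberger}. The resulting bounds depend on $A$ and $K$. We use Breuil--Kisin modules instead. They recover the Hodge grading from $A[\ell]$ as soon as $\ell$ is large in terms of $g$ and $d$.

We do not know how to remove the dependence on $Q$ from (S), so uniformity for general abelian varieties is not settled here. One obstruction is the tensor product subgroup $\Sp_2\otimes\mathrm{SO}_g\subseteq\Sp_{2g}$ for $g\geq3$, which is irreducible and is compatible with the Hodge grading.

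\section{Notation and preliminaries}

We write $T_\ell=T_\ell(A)$ and $V_\ell=T_\ell\otimes\Q_\ell$. The image of $\rho_{A,K}$ is $G$, its $\ell$-adic image is $G_\ell$, and $S_\ell(\ell^j)$ is the group of elements of $S_\ell$ congruent to $1$ modulo $\ell^j$. For a profinite group $H$, the closure of its commutator subgroup is $H'$. The discriminant of an order in a semisimple algebra over $\Q$ or $\Q_\ell$ is taken with respect to the reduced trace down to that field.

For $j\geq2$, the logarithm identifies $S_\ell(\ell^j)$ with $\ell^j(\Lie S_\ell\cap\End(T_\ell))$. Consequently
\begin{equation}\label{graded}
[S_\ell(\ell^j):S_\ell(\ell^{j+1})]=\ell^{\dim S_\ell}\qquad(j\geq2).
\end{equation}

Over $K(A[15])$ all endomorphisms of $A$ are defined \cite{silverberg}, and $A$ is semistable by Raynaud's criterion. This extension has degree bounded in terms of $g$. In proving Proposition \ref{image} we may therefore enlarge $d$ and $Q$ and assume that both properties hold over $K$. Then $G_\ell'\subseteq S_\ell$.

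For $\tau:F\to\ol\Q_\ell$, let $V_\tau$ be the $\tau$-eigenspace of $V_\ell\otimes\ol\Q_\ell$, and let $\delta_\tau$ be the character $\det V_\tau$ of $G_K$. The space $V_\tau$ has dimension $n$, and is dual to $V_{\bar\tau}$ as a representation of $S_\ell$. For $\iota:K\to\ol\Q_\ell$, let $a(\iota,\tau)$ be the multiplicity of $\tau$ in $\Lie(A)\otimes_{K,\iota}\ol\Q_\ell$. If $A$ is of Ribet type, then
\begin{equation}\label{mult}
0<a(\iota,\tau)<n\ \text{ for all }\iota,\tau,\qquad\text{and for each $\tau$ there is an $\iota$ with }\gcd(a(\iota,\tau),n)=1.
\end{equation}
For the second assertion, choose an embedding $\ol K\to\ol\Q_\ell$ that carries the embedding $\sigma$ of Definition \ref{ribettype} to $\tau$.

\begin{lemma}\label{det}
There is an integer $w=w(g)\geq 1$ such that $(\delta_\tau/\delta_{\tau'})^w=1$ whenever $a(\iota,\tau)=a(\iota,\tau')$ for all $\iota$.
\end{lemma}

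\begin{proof}
The Hodge--Tate weight of $\delta_\tau$ at $\iota$ is $a(\iota,\tau)$. All weights of the quotient thus vanish, so it is finitely ramified above $\ell$. It is unramified elsewhere by semistability, and hence has finite order by class field theory. The $F$-determinant of a Frobenius element lies in $F$ \cite[\S2.1]{ribet76}. The values of the quotient are therefore roots of unity in $\tau(F)\tau'(F)$, a field of degree at most $4g^2$.
\end{proof}

\begin{lemma}\label{lie}
Let $\Omega$ be an algebraically closed field whose characteristic is zero or large in terms of $g$. Let $W$ be an $\Omega$-vector space with $2\leq\dim W\leq 2g$.
\begin{enumerate}
\item[(a)] An irreducible Lie subalgebra of $\mf{gl}(W)$ that is normalized by an idempotent of rank prime to $\dim W$ contains $\mf{sl}(W)$.
\item[(b)] Suppose $W$ is symplectic. An irreducible Lie subalgebra of $\mf{sp}(W)$ that is normalized by a semisimple element of $\mf{sp}(W)$ with eigenvalues $1,0,\dots,0,-1$ equals $\mf{sp}(W)$.
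\item[(c)] Suppose $W=\bigoplus W_j$, with all $W_j$ of the same dimension $n\geq3$. If a proper Lie subalgebra of $\bigoplus\mf{sl}(W_j)$ surjects onto each summand, then two of the $W_j$ are isomorphic or dual as modules over it.
\end{enumerate}
\end{lemma}

\begin{proof}
These are first-order statements, so by the Lefschetz principle we may assume that the characteristic is zero. In (a) and (b), adjoin the normalizing element to the given algebra $\mf s$. We obtain an irreducible algebra $\mf g$ with $[\mf g,\mf g]\subseteq\mf s$. In (a), $\mf g=\mf{gl}(W)$ by \cite[Proposition 5]{serre67}. In (b), $\mf g$ is $\mf{sl}$, $\mf{so}$ or $\mf{sp}$ by Kostant's theorem \cite[Theorem 1.2]{katz}. Since it preserves the symplectic form and is irreducible, it is $\mf{sp}(W)$. Part (c) is the Goursat--Ribet lemma \cite{ribet76}, combined with the description of the automorphisms of $\mf{sl}_n$.
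\end{proof}

Let $\mathcal P$ be the finite set of monic polynomials in $\Z[x]$ of degree $2g$ whose roots have absolute values $1,\sqrt q,\dots,\sqrt q,q$ for some prime power $q\leq Q$. Let $v$ be a prime as in (S). For $v\nmid\ell$, a lift of Frobenius at $v$ acts on $V_\ell$ with characteristic polynomial in $\mathcal P$. For $v\mid\ell$, the same holds for the linear power of Frobenius on the contravariant module $D_{\mathrm{st}}^*(V_\ell)$, by \cite{colemaniovita,katzmessing}.

\begin{lemma}\label{frob}
Let $W$ be a symplectic space of dimension $2g$ over an algebraically closed field $\Omega$ whose characteristic is zero or large in terms of $g$ and $Q$. Let $\mf s\subseteq\mf{sp}(W)$ be an irreducible Lie subalgebra, normalized by a similitude $\phi$ with characteristic polynomial in $\mathcal P$. Then $\mf s=\mf{sp}(W)$.
\end{lemma}

\begin{proof}
Give a root $\alpha$ the weight $\epsilon(\alpha)=-1,0,1$ according as $|\alpha|=1,\sqrt q,q$. By the assumption on the characteristic, the roots are non-zero in $\Omega$, and any relation $\alpha\beta=\alpha'\beta'$ among them that holds in $\Omega$ also holds in $\C$. Let $\eta$ act by $\epsilon(\alpha)$ on the generalized $\alpha$-eigenspace of $\phi$. Then $\ad\eta$ is scalar on each generalized eigenspace of $\mathrm{Ad}\,\phi$, so it preserves $\mf s$.

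The symplectic form pairs the spaces for $\alpha$ and $\beta$ only when $\alpha\beta$ is the multiplier of $\phi$. Thus $\epsilon(\alpha)+\epsilon(\beta)$ takes the same value on all such pairs. This value is $0$, because the weights sum to $0$. Hence $\eta\in\mf{sp}(W)$, and Lemma \ref{lie}(b) applies.
\end{proof}

\section{Proof of Proposition \ref{tate}}

We begin with the consequence of Conjecture \ref{BL} that we need.

\begin{lemma}\label{count}
Assume Conjecture \ref{BL}. Let $X$ be a principally polarized abelian variety over a number field $K$, and let $N$ be the least prime exceeding $12\dim X$. The principally polarized abelian varieties $X'/K$ with $X'[N]\simeq X[N]$ fall into a number of $\ol K$-isomorphism classes that is bounded in terms of $\dim X$ and $[K:\Q]$.
\end{lemma}

\begin{proof}
Each $X'$ gives a point over $K(X[N])$ of the Siegel modular variety of level $N$. Every positive-dimensional subvariety of that variety is of general type \cite[Theorem 1.4]{brunebarbe}. By \cite[Theorem 1.7]{abramovichvoloch} and \cite{abramovich}, Conjecture \ref{BL} then bounds its number of points over a number field in terms of the degree of the field. This is the argument of \cite[Lemma 2.2]{turcas}, which is stated there for $\dim X=2$.
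\end{proof}

If $e$ is an idempotent of an order $\cO$, then $e\cO e$ is an orthogonal direct summand of $\cO$ for the trace form. Therefore
\begin{equation}\label{corner}
\disc(e\cO e)\ \text{ divides }\ \disc\cO .
\end{equation}

\begin{lemma}\label{coleman}
Assume Conjecture \ref{BL}. Let $B/K$ be an abelian variety with all endomorphisms defined over $K$. Suppose that $\End(B)\otimes\Q$ is a matrix algebra over a field $F$ which is $\Q$ or a CM field. Then $\disc\End(B)$ is bounded in terms of $\dim B$ and $[K:\Q]$.
\end{lemma}

\begin{proof}
The variety $Y=(B\times B^\vee)^4$ has a principal polarization over $K$ \cite{zarhin85}. If $F$ is a CM field, put $X=Y$, $E=F$ and $\cO=\End(X)$. If $F=\Q$, put $X=Y^2$ with the product polarization, let $i$ be the automorphism $(x,y)\mapsto(-y,x)$, and put $E=\Q(i)$. In this case let $\cO=\End(Y)\otimes\Z[i]$ be the commutant of $i$. In both cases $\cO$ is an order in $M_k(E)$ with $k\geq8$, stable under the Rosati involution $\dagger$. By \eqref{corner}, it suffices to bound $\Delta:=|\disc\cO|$.

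Let $\SU$ be the $\Q$-group defined by $x^\dagger x=1$ and $\det_Ex=1$. It is simply connected and almost simple over $\Q$. With $N$ as in Lemma \ref{count}, choose a prime $q\nmid2N\Delta$ such that
\begin{equation}\label{smallq}
q\ll\log(2N\Delta).
\end{equation}
We will show that $\Lambda:=\SU(\Q)\cap\cO[1/q]$ is generated by elements whose denominators are bounded powers of $q$.

The prime $q$ is unramified in $E$, we have $\cO_q\simeq M_k(\cO_E\otimes\Z_q)$, and $\dagger$ is the adjoint involution of a unimodular hermitian form. Put
\[
\Sigma:=\{\omega\in\SU(\Q_q):q\omega\in\cO_q\}.
\]
This set is open and stable under inversion. The hermitian form splits off a hyperbolic plane, so $\Sigma$ contains an element $\mathrm{diag}(q,q^{-1},1,\dots,1)$ in each almost simple factor of $\SU(\Q_q)$. Proper open subgroups of these factors are bounded \cite{prasad}. Thus $\Sigma$ generates $\SU(\Q_q)$. Let $T=T_q(X)$, and form the graph whose vertices are the lattices $yT$ with $y\in\SU(\Q_q)$, joining $yT$ to $y\omega T$ for $\omega\in\Sigma$. This graph is connected, and $\Lambda$ acts on it.

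Each lattice $yT$ is Galois-stable and self-dual. It therefore defines a principally polarized variety $X_y/K$, with the same Tate modules as $X$ away from $q$. When $F=\Q$ we regard $X_y$ as equipped with its automorphism $i$. The automorphism group of a polarized abelian variety has order bounded in terms of the dimension. So in either case Lemma \ref{count} shows that the $X_y$ fall into boundedly many isomorphism classes.

An isomorphism $X_y\to X_{y'}$ is an element $\gamma\in\cO[1/q]$ with $\gamma^\dagger\gamma=1$ and $\gamma yT=y'T$. Its determinant is a unit at every finite place and has absolute value $1$ at every infinite place. It is thus one of the boundedly many roots of unity in $E$. If isomorphisms $X_y\to X_{y'}$ and $X_y\to X_{y''}$ have the same determinant, then $y'T$ and $y''T$ lie in the same $\Lambda$-orbit. Hence the number $h$ of $\Lambda$-orbits of vertices is bounded.

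The ball of radius $h-1$ about $T$ meets every orbit. It follows that $\Lambda$ is generated by the elements $\gamma$ that move $T$ a distance at most $2h$. For such $\gamma$ we have $\gamma T\subseteq q^{-2h}T$, so that
\[
x:=q^{2h}\gamma\in\cO,\qquad x^\dagger x=q^{4h}.
\]
By strong approximation \cite[Theorem 7.12]{platonovrapinchuk}, $\Lambda$ is Zariski dense in $\SU$. As $k\geq3$, it spans $M_k(E)$ over $\Q$. Put $r=\dim_\Q M_k(E)$. We may then choose a $\Q$-basis $x_1,\dots,x_r\in\cO$, each member of which is a product of at most $r$ of the elements $x$. By positivity of $\dagger$, the eigenvalues of each $x_ax_b$ have absolute value at most $q^{4hr}$. Therefore
\[
\Delta\leq\bigl|\det(\tr(x_ax_b))\bigr|\leq r!\,\bigl(rq^{4hr}\bigr)^r .
\]
Together with \eqref{smallq}, this bounds $\Delta$.
\end{proof}

We now prove Proposition \ref{tate}. Lemma \ref{coleman} with $B=A$ gives the first two assertions of \eqref{T}. For the third, we realize $R_\ell$ inside a Tate module (compare \cite{zarhin85,gaudronremond}). By Faltings \cite{faltings}, $V_\ell$ is semisimple and $R_\ell\otimes\Q=C_\ell\otimes\Q$. Under left multiplication, $R_\ell\otimes\Q$ is a direct summand of the Galois module $\End(V_\ell)\simeq V_\ell^{2g}$. Choose a stable lattice $R'$ in a complement. There is a variety $B/K$, isogenous to $A^{2g}$, with $T_\ell(B)\simeq R_\ell\oplus R'$. Again by \cite{faltings}, the projection $e$ onto $R_\ell$ lies in $\End(B)\otimes\Z_\ell$, and
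\[
e\,(\End(B)\otimes\Z_\ell)\,e=\End_{R_\ell}(R_\ell)=R_\ell^{\mathrm{op}}.
\]
By \eqref{corner}, $[C_\ell:R_\ell]^2$ divides $\disc\End(B)$. Lemma \ref{coleman} bounds this independently of $\ell$, which proves Proposition \ref{tate}.

\section{Proof of Proposition \ref{image}}

In this section $A/K$ is as in (U) or (S), is semistable, and has all its endomorphisms defined over $K$. We assume that \eqref{T} holds for all $g$ and $d$. Constants depend only on $g$ and $d$, and on $Q$ in case (S). We reduce the proposition to the following two lemmas.

\begin{lemma}\label{large}
There is a constant $c_0$ with the following property. For $\ell>c_0$ we have $S_\ell=\mathbf S(\Z_\ell)$ for a simply connected semisimple group scheme $\mathbf S$ over $\Z_\ell$, and $G_\ell'=S_\ell'=S_\ell$.
\end{lemma}

\begin{lemma}\label{small}
For each prime $\ell$ there is a constant $m_\ell\geq2$ such that $S_\ell(\ell^{m_\ell})\subseteq G_\ell'$.
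\end{lemma}

Let us deduce Proposition \ref{image} from them. We may take $c_0\geq7$. Put $c_1=c_0^{4g^2}$ and let $\ell>c_1$. By Goursat's lemma, $S_\ell/(G'\cap S_\ell)$ is a quotient of the image of $G'$ in $\prod_{p\neq\ell}G_p'$. If it is non-trivial, then it has a finite simple quotient, which is a composition factor of some $G_p'$ with $p\neq\ell$. Since $S_\ell'=S_\ell$, this simple group is of Lie type in characteristic $\ell$. For $p>c_0$, however, the non-abelian composition factors of $G_p'$ are of Lie type in characteristic $p$. For $p\leq c_0$ they have order at most $c_1$. Both alternatives are impossible, so
\[
\prod_{\ell>c_1}S_\ell\subseteq G'.
\]

Now put $c=\prod_{p\leq c_1}\#\GL_{2g}(\F_p)$. Let $\ell\leq c_1$ and $x_\ell\in G_\ell'$. Extend $x_\ell$ to an element $x\in G'$ whose components at the primes $p>c_1$ are trivial. Each component $x_p^c$ generates a pro-$p$ group. The closed subgroup generated by $x^c$ therefore contains the element with $\ell$-component $x_\ell^c$ and all other components trivial. By Lemma \ref{small}, $G'$ contains $S_\ell(\ell^{m_\ell+\mathrm{ord}_\ell(c)})$. Thus
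\[
s_{A,K}\leq\prod_{\ell\leq c_1}\ell^{\,m_\ell+\mathrm{ord}_\ell(c)},
\]
as required.

Before proving the two lemmas we establish the local result behind the first. Suppose that $\ell$ is unramified in $F$ and that $\cO_F$ acts on $T_\ell$. Put $k=\ol\F_\ell$ and
\[
W:=A[\ell]\otimes_{\F_\ell}k=\bigoplus_\tau W_\tau ,
\]
where we identify the embeddings $\tau:F\to\ol\Q_\ell$ with their reductions $\cO_F\to k$. Let $e_\tau$ be the projection onto $W_\tau$, and let $\Gamma$ be the image of $G_K$ in $\GL(A[\ell])$. For a free module $M$, write $M^{j,j}=M^{\otimes j}\otimes(M^\vee)^{\otimes j}$. By \emph{tensor operations} we mean $k$-linear combinations, tensor products, permutations of factors and contractions.

\begin{lemma}\label{hodge}
Let $\iota:K\to\ol\Q_\ell$ be an embedding, and let $s\geq1$ satisfy $sd<\ell-1$. There exist a $k$-vector space $W^0=\bigoplus_\tau W^0_\tau$ with $\dim W^0_\tau=n$, an idempotent $\theta=\bigoplus_\tau\theta_\tau$ on $W^0$ with $\theta_\tau$ of rank $a(\iota,\tau)$, and a map $f\mapsto f^0$ with the following properties.
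\begin{enumerate}
\item[(a)] The map is defined on the $\Gamma$-invariant elements of $W^{j,j}$ for $j\leq s$, and on all tensors obtained from these by tensor operations.
\item[(b)] If $f\in W^{j,j}$, then $f^0\in(W^0)^{j,j}$ has weight $0$ for the grading defined by $\theta$.
\item[(c)] The map commutes with tensor operations, fixes scalars, and sends $e_\tau$ to the projection onto $W_\tau^0$.
\end{enumerate}
\end{lemma}

This is an analogue modulo $\ell$ of Kisin's transport of Galois-invariant tensors \cite[\S1.3]{kisin10}. It holds whether or not $\ell$ ramifies in $K$ or is a prime of bad reduction.

\begin{proof}
Let $L$ be the completion of $\iota(K)\Q_\ell^{\mathrm{ur}}$. It has residue field $k$ and ramification index $e\leq d$. Kisin \cite[\S\S1.2, 1.3, 2.1]{kisin06} attaches to $T_\ell$, contravariantly and functorially, a finite free module over $\cO_{L_0}[[u]]$ with a semilinear Frobenius $\varphi$. Here $L_0$ is the completion of $\Q_\ell^{\mathrm{ur}}$. The cokernel of the linearization of $\varphi$ is a free module over $\cO_L=\cO_{L_0}[[u]]/(E(u))$, where $E(u)$ is Eisenstein of degree $e$. After inverting $\ell$, this cokernel is the cotangent space of $A_L$.

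Reduce modulo $\ell$ and dualize. We obtain an \'etale $\varphi$-module $M$ over $k((u))$ with an isomorphism
\begin{equation}\label{comparison}
M\otimes_{k((u))}k((u))^{\mathrm{sep}}\simeq A[\ell]\otimes_{\F_\ell}k((u))^{\mathrm{sep}}.
\end{equation}
It respects $\varphi$, the action of $\cO_F$, and the absolute Galois group of $k((u))$, which is identified with a subgroup of $G_L$. We also obtain an $\cO_F$-stable lattice $\mf M\subseteq M$. The lattice $\mf N$ generated by $\varphi(\mf M)$ contains $\mf M$, and the $\tau$-part of $\mf N/\mf M$ is free of rank $a(\iota,\tau)$ over $k[u]/(u^e)$. By the theory of elementary divisors, there is an idempotent $\theta$ of $\mf M$, commuting with $\cO_F$ and of rank $a(\iota,\tau)$ on the $\tau$-part, such that
\[
\mf N=u^{-e}\theta\,\mf M\oplus(1-\theta)\mf M .
\]
Put $W^0=\mf M/u\mf M$.

Let $f\in A[\ell]^{j,j}$ be non-zero and $\Gamma$-invariant, with $j\leq s$. By \eqref{comparison}, it is an element of $M^{j,j}$ fixed by $\varphi$. Let $v_{\mf M}$ and $v_{\mf N}$ be the $u$-adic valuations defined by the lattices $\mf M^{j,j}$ and $\mf N^{j,j}$. Then
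\[
v_{\mf N}(f)=v_{\mf N}(\varphi f)=\ell\,v_{\mf M}(f),\qquad |v_{\mf N}(f)-v_{\mf M}(f)|\leq je<\ell-1 .
\]
Both valuations must therefore vanish, so $f\in\mf M^{j,j}\cap\mf N^{j,j}$. Membership in both lattices is preserved by tensor operations, so it holds for every tensor in (a).

Decompose such a tensor as $f=\sum_bf_b$, where $f_b$ has $\theta$-weight $b$. Since $f\in\mf N^{j,j}$, we have $f_b\in u^{-eb}\mf M^{j,j}$. Thus $f_b\equiv0\bmod u$ for $b<0$. Define $f^0:=f_0\bmod u$. Only non-negative weights survive modulo $u$, so $(f\otimes f')^0=f^0\otimes f'^0$. The other tensor operations preserve weights, and $e_\tau$ has weight $0$. This proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{large}}

Let $D$ be sufficiently large in terms of $g$, and let $\ell$ be sufficiently large. In particular, we may assume that $\ell$ exceeds the integer $t$ of \eqref{T} for all extensions of $K$ of degree at most $D$. Then $\ell$ is unramified in $F$, the module $T_\ell$ is free over $\cO_F\otimes\Z_\ell$, and $R_\ell=C_\ell$ over each of these extensions. It follows that
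\begin{equation}\label{irred}
\text{the $W_\tau$ are irreducible and pairwise non-isomorphic under every subgroup of index $\leq D$ in $\Gamma$.}
\end{equation}

The dual of $T_\ell$ under the Weil pairing is stable under $R_\ell=C_\ell$. It thus equals $\mf aT_\ell$ for a fractional ideal $\mf a$ of $\cO_F\otimes\Z_\ell$, and dualizing again gives $\mf a=\bar{\mf a}$. As $\ell$ is unramified, $\mf a$ has a generator fixed by conjugation. Rescaling by this generator makes the pairing perfect and does not change $S_\ell$. Hence $S_\ell=\mathbf S(\Z_\ell)$ with $\mathbf S$ semisimple and simply connected. For $\ell\geq7$, a closed subgroup of $\mathbf S(\Z_\ell)$ that surjects onto $\mathbf S(\F_\ell)$ is the whole group \cite[Theorem 1.3]{vasiu}. Since $\mathbf S(\F_\ell)$ is perfect, it remains to prove that $\mathbf S(\F_\ell)\subseteq\Gamma$.

Let $\Gamma^+\subseteq\mathbf S(\F_\ell)$ be the subgroup generated by the elements of order $\ell$ in $\Gamma$, and let $\mf s\subseteq\End(W)$ be the $k$-span of their logarithms. By Nori \cite[Theorem B]{nori}, $\mf s$ is the Lie algebra of a connected subgroup $\mathbf H\subseteq\mathbf S_{\F_\ell}$, and $\Gamma^+$ is the subgroup generated by the elements of order $\ell$ in $\mathbf H(\F_\ell)$. The group $\mathbf S(\F_\ell)$ is generated by its elements of order $\ell$. It is therefore enough to show that $\mf s=\Lie\mathbf S_k$.

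We claim that $\Gamma^+$, and hence $\mf s$, acts irreducibly on each $W_\tau$. The group $\Gamma$ permutes the $\Gamma^+$-isotypic components of $W_\tau$, so by \eqref{irred} there is only one. Write $W_\tau=U\otimes U'$, where $\Gamma^+$ acts irreducibly on $U$ and trivially on $U'$. The group $\Gamma/\Gamma^+$ acts projectively on $U'$. Its order is prime to $\ell$, because $\ell>2g$. Apply Jordan's theorem to the preimage in $\SL(U')$ of its image. We find a subgroup of $\Gamma$, of index bounded in terms of $g$, that fixes a line in $U'$. Now \eqref{irred} forces $\dim U'=1$, proving the claim.

\medskip\noindent\emph{Case (S).} A Frobenius element at the given prime normalizes $\mf s$. Lemma \ref{frob} gives $\mf s=\mf{sp}(W)$.

\medskip\noindent\emph{Case (U).} Let $\mf s_\tau\subseteq\mf{sl}(W_\tau)$ be the projection of $\mf s$. We first show that equality holds. By \eqref{irred} and \cite[Th\'eor\`eme 1]{serre94}, $W^{j,j}$ is a semisimple $\Gamma$-module for $j\leq n^2$. Choose a $\Gamma$-equivariant idempotent $\pi$ of $\End(W)$ with image $\mf s_\tau$. It satisfies
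\[
\pi^2=\pi,\qquad \tr\pi=\dim\mf s_\tau,\qquad \pi x=e_\tau(\pi x)e_\tau,\qquad \pi[\pi x,\pi y]=[\pi x,\pi y].
\]
By Burnside's theorem, the map
\[
\mu:\bigoplus_{j=0}^{n^2}\End(W)^{\otimes j}\longrightarrow\End(W_\tau),\qquad x_1\otimes\dots\otimes x_j\longmapsto e_\tau(\pi x_1)\cdots(\pi x_j)
\]
is surjective. Choose a $\Gamma$-equivariant section $\nu$ of it.

By \eqref{mult} there is an $\iota$ with $a(\iota,\tau)$ prime to $n$. Apply Lemma \ref{hodge} to this $\iota$, with $s=n^2+1$. The four identities for $\pi$ and the identity $\mu\nu=1$ are all expressed by tensor operations, so they hold for $\pi^0$ and $\nu^0$. Thus the image of $\pi^0$ is a Lie subalgebra of $\End(W_\tau^0)$ which generates $\End(W_\tau^0)$ as an algebra. Its dimension is $\dim\mf s_\tau$, since $\ell>4g^2$. It is normalized by $\theta_\tau$, since $\pi^0$ has weight $0$. Lemma \ref{lie}(a) gives $\dim\mf s_\tau\geq n^2-1$. Hence $\mf s_\tau=\mf{sl}(W_\tau)$.

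The algebra $\Lie\mathbf S_k$ is the direct sum of the $\mf{sl}(W_\tau)$, with one $\tau$ taken from each conjugate pair, and $W_{\bar\tau}$ is dual to $W_\tau$. Suppose that $\mf s\neq\Lie\mathbf S_k$. By Lemma \ref{lie}(c), there are $\tau\neq\tau'$ such that $W_\tau\simeq W_{\tau'}$ as $\mf s$-modules. The isomorphism is unique up to a scalar, and $\Gamma$ normalizes $\mf s$. Therefore
\[
W_{\tau'}\simeq W_\tau\otimes\chi
\]
for a character $\chi$ of $\Gamma$, and there is a $\Gamma$-equivariant algebra isomorphism $\kappa:\End(W_\tau)\to\End(W_{\tau'})$.

Let $\iota$ now be arbitrary, and apply Lemma \ref{hodge} to $\kappa$ and $\kappa^{-1}$. We obtain an algebra isomorphism $\kappa^0:\End(W^0_\tau)\to\End(W^0_{\tau'})$ commuting with $\ad\theta$. So $\kappa^0(\theta_\tau)-\theta_{\tau'}$ is a scalar. By \eqref{mult}, both idempotents have eigenvalue set $\{0,1\}$, so this scalar is $0$. Thus $a(\iota,\tau)=a(\iota,\tau')$ for every $\iota$. The character $\chi^n$ is the reduction of $\delta_{\tau'}/\delta_\tau$, so Lemma \ref{det} gives $\chi^{nw}=1$. For $D\geq nw$, the subgroup $\ker\chi$ contradicts \eqref{irred}. This proves Lemma \ref{large}.

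\subsection{Proof of Lemma \ref{small}}

Fix $\ell$. If the lemma is false, there is a sequence $A_i/K_i$ whose $\ell$-adic images $H_i$ satisfy $H_i'\not\supseteq S_{\ell,i}(\ell^i)$, where $S_{\ell,i}$ is the group $S_\ell$ attached to $A_i$. Identify each $T_\ell(A_i)$ with $\Z_\ell^{2g}$. By \eqref{T} and compactness, we may pass to a subsequence with the following properties.
\begin{enumerate}
\item The field $F$ is independent of $i$, and its embeddings in $M_{2g}(\Q_\ell)$ converge.
\item For each $j$, the image of $H_i$ modulo $\ell^j$ is eventually constant.
\item The algebra $K_i\otimes\Q_\ell=\prod_\lambda L_\lambda$ and the numbers $a(\iota,\tau)$ are independent of $i$. For each $\lambda$, the representations of $G_{L_\lambda}$ converge.
\end{enumerate}
For (3) we use that a local field of characteristic zero has finitely many extensions of each degree.

Let $H$ be the inverse limit of the groups in (2). Its elements are the limits of sequences $\gamma_i\in H_i$. In particular, $H$ commutes with the limiting action of $F$ and contains the images of the limiting local representations. Write $\C_\ell^{2g}=\bigoplus_\tau U_\tau$ for the eigenspace decomposition under this action of $F$.

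The limiting local representations are semistable with Hodge--Tate weights in $\{0,1\}$. Moreover, the characteristic polynomial of Frobenius on $D^*_{\mathrm{st}}$ passes to the limit. Both facts follow from \cite[Theorem 2.5.5]{kisin08}, applied to the framed deformation ring of the common reduction modulo $\ell$. That theorem shows that the semistable locus with these weights is closed, and that it carries a family of $\varphi$-modules interpolating $D^*_{\mathrm{st}}$.

We claim that every open subgroup of $H$ spans the commutant of $F$, which has dimension $r=n^2[F:\Q]$. Fix $j$, and apply \eqref{T} over the fields $K_i(A_i[\ell^j])$, whose degrees are bounded. We find $r$ elements of $H_i$, congruent to $1$ modulo $\ell^j$, whose exterior product has valuation bounded independently of $i$. Their limits along a subsequence are linearly independent. This proves the claim.

Consequently the $U_\tau$ are irreducible and pairwise non-isomorphic under $\mf h:=\Lie H$. So $\mf h$ is reductive, its center acts by scalars on each $U_\tau$, and $\mf s:=[\mf h,\mf h]$ acts irreducibly on each $U_\tau$. The number $b:=\dim S_{\ell,i}$ is independent of $i$. We next prove that
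\begin{equation}\label{dim}
\dim\mf s\geq b .
\end{equation}

\medskip\noindent\emph{Case (S).} Scale the Weil pairings to be primitive. Along a subsequence they converge to a non-zero alternating form, which $H$ preserves up to scalars. It is non-degenerate by irreducibility. We may assume that the primes $v_i$ of toric rank one all have the same residue characteristic and the same polynomial $P\in\mathcal P$. If $v_i\nmid\ell$, a limit of Frobenius elements lies in $H$ and has characteristic polynomial $P$.

If $v_i\mid\ell$, we may assume that all the $v_i$ correspond to the same $\lambda$. The linear power of Frobenius is a tensor automorphism of $D^*_{\mathrm{st}}$ on the category generated by the limiting representation of $G_{L_\lambda}$. Fibre functors on this category become isomorphic over $\C_\ell$. So in this case also, the Zariski closure of $H$ has a $\C_\ell$-point with characteristic polynomial $P$. In either case that point is a similitude normalizing $\mf s\otimes\C_\ell$, and Lemma \ref{frob} gives \eqref{dim}.

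\medskip\noindent\emph{Case (U).} For each $\iota$, Sen's theorem \cite{sen} places the Hodge--Tate grading operator $\theta_\iota$ of the limiting local representation in $\mf h\otimes\C_\ell$. This operator is an idempotent. The characters $\delta_\tau$ attached to the $A_i$ are semistable and have the same weights, so they agree on inertia. The same is then true of their limit. Hence $\theta_\iota$ has rank $a(\iota,\tau)$ on $U_\tau$. By \eqref{mult} and Lemma \ref{lie}(a), $\mf s\otimes\C_\ell$ surjects onto every $\mf{sl}(U_\tau)$.

The relation $\tr(\gamma\mid V_{\bar\tau})=\tr(\gamma^{-1}\mid V_\tau)$ holds on each $H_i'$ and passes to $H'$. Thus $U_{\bar\tau}$ is dual to $U_\tau$ as an $\mf s$-module. If \eqref{dim} fails, Lemma \ref{lie}(c) gives $\tau\neq\tau'$ with $U_\tau\simeq U_{\tau'}$ as $\mf s$-modules. Under this isomorphism the two restrictions of $\theta_\iota$ differ by a scalar, which vanishes by \eqref{mult}. So $a(\iota,\tau)=a(\iota,\tau')$ for every $\iota$.

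By Lemma \ref{det}, the relation $\delta_\tau^w=\delta_{\tau'}^w$ holds on every $H_i$, and therefore on $H$. The center of $\mf h$ then acts by the same scalars on $U_\tau$ and $U_{\tau'}$. These spaces are thus isomorphic as $\mf h$-modules, a contradiction. This proves \eqref{dim}.

\medskip
Finally, choose $X_1,\dots,X_b\in\mf s\cap M_{2g}(\Z_\ell)$ that are linearly independent modulo $\ell$. Since $\mf s\subseteq\Lie H'$, there is an $m\geq2$ such that $\exp(\ell^mX_a)\in H'$ for $1\leq a\leq b$. For large $i$, the groups $H_i$ and $H$ agree modulo $\ell^{m+1}$, and so do $H_i'$ and $H'$. Hence there are elements $\gamma_a\in H_i'\subseteq S_{\ell,i}$ with $\gamma_a\equiv1+\ell^mX_a\bmod\ell^{m+1}$. For every $j\geq m$ we have
\[
\gamma_a^{\ell^{j-m}}\equiv1+\ell^jX_a\bmod\ell^{j+1}.
\]
By \eqref{graded}, these elements generate $S_{\ell,i}(\ell^j)/S_{\ell,i}(\ell^{j+1})$. As $H_i'$ is closed, it contains $S_{\ell,i}(\ell^m)$ for all large $i$. This contradicts the choice of the sequence and proves Lemma \ref{small}.

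\end{document}
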